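\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand*\isom{\xrightarrow{\sim}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\def\qq{\mathbb{Q}}
\def\zz{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\dd{\mathcal{D}}
\def\ee{\mathcal{E}}
\def\ff{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\oo{\mathcal{O}}
\def\pp{\mathcal{P}}
\def\uu{\mathcal{U}}
\def\vv{\mathcal{V}}
\def\ww{\mathcal{W}}
\def\xx{\mathcal{X}}
\def\yy{\mathcal{Y}}
\def\ZZ{\mathcal{Z}}
\def\CH{\mathrm{CH}}
\def\dv{\operatorname{div}}
\def\ord{\operatorname{ord}}

\numberwithin{equation}{section}

\begin{document}

\title{The height of Gross-Schoen cycles, place by place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~de Jong constructed, over the complex numbers, an isomorphism between a power of the Bloch line bundle of the Gross-Schoen cycle and a product of Deligne pairings, with norm given by Zhang's $\varphi$-invariant. He conjectured an analogue over discretely valued fields. We prove this conjecture in a stronger form: there is a single isomorphism, defined in every characteristic and involving no tensor power, whose norm is $\exp(-\varphi)$ at every place. We deduce the optimal roots of the Bloch line bundle, and a formula for the local height in terms of the reduction graph. The main tool is a computation of local height pairings for cycles built from Poincar\'e bundles on an arbitrary smooth projective variety.
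\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $X$ be a smooth projective geometrically connected curve of genus $g\geq 2$, and let $e$ be a divisor of degree one on $X$. For a non-empty subset $I$ of $\{1,2,3\}$, let $\Delta_I$ be the one-cycle on $X^3$ on which the coordinates indexed by $I$ are equal, while the remaining ones run independently through $e$. The cycle of Gross and Schoen \cite{gs} is the homologically trivial cycle
\[ \Delta_e=\Delta_{123}-\Delta_{12}-\Delta_{13}-\Delta_{23}+\Delta_1+\Delta_2+\Delta_3 \, . \]
Let $\omega$ be the dualizing sheaf and put $x_e=(2g-2)e-\omega$. Over a global field, S.~Zhang \cite{zh}, Theorem~1.3.1 expressed the Beilinson-Bloch height of $\Delta_e$ through admissible intersection numbers and local invariants $\varphi(X_v)$:
\begin{equation}\label{zhang}
(2g-2)(\Delta_e,\Delta_e)=(2g+1)(\omega,\omega)_a-3(x_e,x_e)_a-(2g-2)\sum_v\varphi(X_v) \, .
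\end{equation}
Here the weight $\log Nv$ of a place is included in $\varphi(X_v)$.

In a family of curves each height in (\ref{zhang}) has a line bundle behind it, namely Bloch's pairing $\pair{\Delta_e,\Delta_e}$ from \cite{bl} and the Deligne pairings $\pair{\omega,\omega}$ and $\pair{x_e,x_e}$. Over $\CC$ these carry canonical metrics, and R.~de Jong proved the following.

\begin{thm}[de Jong \cite{dj}, Theorem 1.2]\label{dejong}
For a smooth family of curves over a complex quasiprojective variety there is an isomorphism
\[ \pair{\Delta_e,\Delta_e}^{\otimes 2g-2}\isom\pair{\omega,\omega}^{\otimes 2g+1}\otimes\pair{x_e,x_e}^{\otimes -3} \, , \]
canonical up to sign, of norm $\exp(-(2g-2)\varphi)$.
\end{thm}

His proof uses Hodge theory, and the isomorphism is normalized along the hyperelliptic locus. In the introduction of \cite{dj} he conjectures that an analogue holds over complete discretely valued fields, with the non-archimedean $\varphi$-invariant. He also asks for a natural sixth root of $\pair{\Delta_e,\Delta_e}$ and, in Section~7, for a normalization that avoids hyperelliptic curves.

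Our main result proves the conjecture, and removes the exponent $2g-2$. By a \emph{valued field} we mean either $\CC$, or a field complete for a discrete valuation, with no condition on the characteristic or the residue field. Over a valued field, Bloch's pairing has the norm given by the local height pairing (Section~\ref{bloch}), and the Deligne pairings have the norms given by the admissible metrics of Arakelov and Zhang (Section~\ref{proofA}).

\begin{thm}\label{thmA}
Let $S$ be a quasiprojective variety over any field. Let $\pi\colon\xx\to S$ be a smooth projective family of curves of genus $g\geq 2$, and let $e$ be a flat divisor of relative degree one. There is a canonical isomorphism
\[ \Phi\colon\pair{\Delta_e,\Delta_e}\isom\pair{\omega,\omega}\otimes\pair{e,\omega}^{\otimes 6}\otimes\pair{e,e}^{\otimes 6-6g} \]
of line bundles on $S$, compatible with base change. At every point $s$ of $S$ with values in a valued field, $\Phi$ has norm $\exp(-\varphi(\xx_s))$.
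\end{thm}

By bilinearity, the $(2g-2)$-th power of the target of $\Phi$ is isometric to $\pair{\omega,\omega}^{\otimes 2g+1}\otimes\pair{x_e,x_e}^{\otimes -3}$. So $\Phi^{\otimes 2g-2}$ gives Theorem~\ref{dejong} over $\CC$, and its conjectured analogue over discretely valued fields. The map $\Phi$ is a fixed chain of standard isomorphisms, so no scalar has to be normalized. It is an isometry at all places of good reduction, and in this sense it is defined over $\zz$.

Write $\lambda=\det\pi_*\omega$.

\begin{cor}\label{roots}
The line bundle $\lambda^{\otimes 2}\otimes\pair{e,\omega}\otimes\pair{e,e}^{\otimes 1-g}$ is a sixth root of $\pair{\Delta_e,\Delta_e}$. If $g$ is even, then $\lambda^{\otimes 2}\otimes(\det R\pi_*\oo(e))^{\otimes -1}\otimes\pair{e,e}^{\otimes 1-g/2}$ is a twelfth root. For $g\geq 3$, roots of higher order do not exist in general.
\end{cor}

The main step towards Theorem~\ref{thmA} is not special to curves. Let $T$ and $Y$ be smooth projective geometrically connected varieties, of dimensions $a$ and $d$, and let $p\colon T\times Y\to Y$ be the projection. We call a line bundle on $T\times Y$ of \emph{Picard type} if it is the pullback of a Poincar\'e bundle, tensored with a line bundle from $T$. Such bundles have natural \emph{N\'eron metrics}; see Section~\ref{picard}. An extension of a cycle to a regular model is \emph{admissible} if it is orthogonal to all vertical cycles.

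\begin{thm}\label{thmB}
Let $L_1,\ldots,L_n$ be of Picard type, where $2a<n\leq a+d$, and put $w=p_*(c_1(L_1)\cdots c_1(L_n))$. Then $w$ is homologically trivial. For each homologically trivial cycle $Z$ of dimension $n-a-1$ on $Y$ there is a canonical isomorphism
\[ \pair{Z,w}\isom\pair{L_1,\ldots,L_n}_{T\times Z} \]
from Bloch's pairing to the Deligne pairing. Over a valued field, give the $L_i$ N\'eron metrics.

(a) Over $\CC$, the isomorphism is an isometry.

(b) Over a discretely valued field, $w$ has an admissible extension to every regular projective model of $Y$. If $Z$ has one too, the isomorphism is an isometry.
\end{thm}

Finally we make the non-archimedean norm explicit. Let $K$ be discretely valued with uniformizer $\varpi$, and put $\nu=-\log|\varpi|$. Assume that $X/K$ has semistable minimal regular model $\xx$, and that $e$ is a rational point. Let $\Gamma$ be the dual graph of the geometric special fiber, with edges of length one. Write $\delta$ for its total length, $K_\Gamma$ for its canonical divisor, $r$ for the effective resistance, and $\tau$ for the tau invariant of \cite{cr}. Let $x$ be the vertex to which $e$ specializes, and put
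\[ \rho=3\,r(x,K_\Gamma)+9\tau-\tfrac14\delta \, . \]
By adjunction the target of $\Phi$ is $\pair{\omega,\omega}\otimes e^*\omega^{\otimes 6g}$. Let $\ord$ be the valuation on this line defined by the model $\xx$.

\begin{thm}\label{thmC}
For disjoint representatives $Z,W$ of the class of $\Delta_e$, the local height pairing is
\[ \pair{Z,W}_K=\nu\cdot\bigl(\ord\Phi\pair{Z,W}-\rho\bigr) \, . \]
If an integer $N$ annihilates $\Delta_e$ in $\CH^2(X^3)$, then $N\rho\in\zz$.
\end{thm}

The closest earlier results are global. Zhang \cite{zh}, Theorem~2.3.5 wrote $(\Delta_e,\Delta_e)$ as a triple intersection number on $X^2$. Using his work, Yuan \cite{yu}, Section~3.3 and Gao and Zhang \cite{gz} constructed adelic line bundles whose height function is the height of the canonical Gross-Schoen cycle. Recently Gu \cite{gu} extended the triple intersection formula to generalized Ceresa cycles on abelian varieties. These results determine the sum of the local heights over all places. Theorems~\ref{thmA} and~\ref{thmB} identify Bloch's line bundle itself, and each local height separately. For degenerating complex curves, the growth of the archimedean metric was found by de Jong and Shokrieh \cite{djs}.

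Two ingredients are due to others. The scaling estimate in Lemmas~\ref{dominate} and~\ref{vertical} is the one Gu uses in \cite{gu}, Section~3 to construct admissible extensions on abelian varieties. We also use Zhang's evaluation (\ref{phi}) of a local integral. Thus, although (\ref{zhang}) follows from Theorem~\ref{thmA} by summing over the places, this is not an independent proof of it. We prove nothing about the conjectured non-negativity of $(\Delta_e,\Delta_e)$ over number fields.

Sections~\ref{bloch} and~\ref{deligne} collect the facts we need on the pairings of Bloch and Deligne. Section~\ref{picard} treats line bundles of Picard type. Theorem~\ref{thmB} is proved in Section~\ref{proofB}, and Theorem~\ref{thmA} in Section~\ref{proofA}. Section~\ref{semistable} contains the proofs of Corollary~\ref{roots} and Theorem~\ref{thmC}.

\section{Bloch's pairing and local heights}\label{bloch}

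Let $Y$ be smooth and projective of dimension $d$ over a field $k$. Let $z,w$ be homologically trivial cycle classes whose codimensions add up to $d+1$. A \emph{chain} $f$ is a finite family of non-zero rational functions $f_j$ on subvarieties $U_j$ of $Y$ of equal dimension. Suppose that a cycle $Z$ meets the $U_j$ properly, in finitely many points at which $f_j$ is a unit. Then $f(Z)\in k^*$ denotes the product of the norms of the values of the $f_j$ on the zero-cycles $U_j\cdot Z$.

Bloch's pairing $\pair{z,w}$ is a one-dimensional $k$-vector space. Each pair of disjoint representatives $Z,W$ gives a generator $\pair{Z,W}$, subject to
\begin{equation}\label{relation}
\pair{Z,W+\dv f}=f(Z)\,\pair{Z,W}
\end{equation}
and to the same rule in the first variable. In a smooth projective family these symbols are local generators of a line bundle on the base, whose formation commutes with base change. See \cite{bl} and \cite{dj}, Section~2.

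Over a valued field $K$ the norm is $\|\pair{Z,W}\|=\exp(-\pair{Z,W}_K)$, where $\pair{Z,W}_K$ is the local height pairing of Beilinson \cite{beil} and Bloch \cite{bljpaa}. For $K=\CC$ it is $\int_Z g_W$, where $g_W$ is a Green current, smooth near $Z$, with $dd^cg_W+\delta_W=0$. We normalize $dd^c$ so that $-\log\|s\|$ is a Green function for $\dv s$.

Let $K$ be discretely valued, with valuation ring $R$, and let $\yy$ be a regular flat projective model of $Y$ over $R$. An \emph{extension} of $Z$ is a $\qq$-cycle on $\yy$ with generic fiber $Z$. Two cycles of complementary dimension on $\yy$ with disjoint generic fibers have an intersection number, the degree of a zero-cycle class on the special fiber \cite{gsait}, Section~4. Suppose that $Z$ and $W$ both have admissible extensions. Then
\[ \pair{Z,W}_K=\nu\cdot(\widetilde Z\cdot\ww) \, , \]
where $\widetilde Z$ is an admissible extension of $Z$, and $\ww$ is any extension of $W$. This is symmetric, and independent of the extensions chosen.

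We need one more standard property. Let $f$ be a rational function on a subvariety $U$ with closure $\uu$ in $\yy$, such that $f(W)$ is defined. Then for any extension $\ww$ of $W$,
\begin{equation}\label{reciprocity}
\nu\cdot(\ww\cdot\dv_\uu f)=-\log|f(W)| \, .
\end{equation}
In particular the norm is compatible with (\ref{relation}).

For a curve $X$, the threefold $X^3$ has a regular projective model after a finite extension of $K$, by \cite{gs}, Section~6. We define the norm on $\pair{\Delta_e,\Delta_e}$ over such an extension, using the extended absolute value. Proposition~\ref{first} will show that it depends neither on the extension nor on the model.

\section{Metrized Deligne pairings}\label{deligne}

From now on we often write line bundles additively. For a flat projective $V\to S$ of pure relative dimension $r$, the Deligne pairing $\pair{M_0,\ldots,M_r}_V$ is a line bundle on $S$, symmetric, multilinear and compatible with base change \cite{de}, \cite{el}, \cite{be}. It is locally generated by symbols $\pair{t_0,\ldots,t_r}$ of rational sections in general position. Multiplying $t_0$ by a function $f$ multiplies the symbol by the norm of $f$ along $\dv t_1\cdots\dv t_r$. We extend the pairing additively to cycles $V$. There are the following canonical isomorphisms.
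\begin{itemize}
\item[(D1)] For an effective relative Cartier divisor $D$ on $V$,
\[ \pair{M_0,\ldots,M_{r-1},\oo(D)}_V\cong\pair{M_0,\ldots,M_{r-1}}_D \, . \]
\item[(D2)] For $f\colon V\to V'$ flat and projective of relative dimension $q$,
\[ \pair{M_0,\ldots,M_q,f^*N_{q+1},\ldots,f^*N_r}_V\cong\pair{\pair{M_0,\ldots,M_q}_f,N_{q+1},\ldots,N_r}_{V'} \, . \]
\item[(D3)] For a family of curves $f$, one has $\pair{M,f^*N}_f\cong(\deg_fM)\,N$.
\end{itemize}

Let the base be a valued field $K$. Over $\CC$ all our metrics are smooth. In the discrete case a metric is \emph{semipositive} if it is a uniform limit of metrics given by relatively nef $\qq$-line bundles on projective models. It is \emph{integrable} if it is a difference of semipositive ones. A product of $r$ first Chern forms of integrable metrics is a signed measure on $V^{\mathrm{an}}$. It is multilinear, its total mass is the geometric degree, and it is positive if the metrics are semipositive.

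Integrable metrics on the $M_j$ induce a norm on the Deligne pairing. We put
\[ h_V(t_0,\ldots,t_r)=-\log\|\pair{t_0,\ldots,t_r}\| \, . \]
This local height is symmetric and multilinear, and satisfies the projection formula. It is continuous under uniform convergence of semipositive metrics. For model metrics it is $\nu$ times the intersection number of the divisors of the $t_j$ on the model. When the divisors meet properly, one has the induction formula
\begin{equation}\label{induction}
h_V(t_0,\ldots,t_r)=h_{\dv t_r}(t_0,\ldots,t_{r-1})-\int_{V^{\mathrm{an}}}\log\|t_r\|\;c_1(M_0)\cdots c_1(M_{r-1}) \, .
\end{equation}
The isomorphisms (D2) and (D3) are isometries, and the defect of (D1) is the integral in (\ref{induction}). For these facts see \cite{gub}, \cite{clt}, Th\'eor\`eme~4.1, \cite{djnt}, Section~3 and \cite{yz}, Chapter~4.

\section{Line bundles of Picard type}\label{picard}

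Let $T,Y$ be as in the introduction. A line bundle $L$ on $T\times Y$ is of Picard type if
\[ L\cong(\alpha\times\beta)^*\pp+p_T^*N \, . \]
Here $\beta\colon Y\to A$ and $\alpha\colon T\to A^\vee$ are morphisms to an abelian variety and its dual, $\pp$ is the Poincar\'e bundle, and $N$ is a line bundle on $T$. A N\'eron metric on $L$ is one induced by the canonical metric on $\pp$ and an integrable metric on $N$.

Fix $L_1,\ldots,L_n$ of Picard type, with $2a<n\leq a+d$. Each $c_1(L_i)$ lies in the ideal generated by the cohomology of $T$ in positive degrees. As $n>2a$, the product of these classes vanishes in cohomology. Hence $w$ is homologically trivial.

Let $s=(s_1,\ldots,s_n)$ be rational sections of the $L_i$, with divisors $D_i$. We call $s$ \emph{general} for a morphism $u\colon U\to T\times Y$ from a variety if, for all $I$, the inverse image of $\bigcap_{i\in I}|D_i|$ has dimension at most $\dim U-\#I$. We always require this for the identity of $T\times Y$, and we put
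\[ W_s=p_*(D_1\cdots D_n) \, , \]
a representative of $w$.

Given finitely many morphisms $u$, general tuples exist. Indeed, choose the $s_i$ one after another, as quotients of sections of ample bundles that do not vanish at finitely many prescribed points. Two general tuples are joined by a chain of general tuples in which one entry changes at each step. To see this, pass through a third tuple that is general for all the partial intersections defined by the first two.

\begin{prop}\label{algebraic}
Let $Z$ be a homologically trivial cycle of dimension $n-a-1$ on $Y$. There is a unique isomorphism $\pair{Z,w}\isom\pair{L_1,\ldots,L_n}_{T\times Z}$ that sends $\pair{Z,W_s}$ to $\pair{s_1,\ldots,s_n}$ whenever $s$ is general for the components of $T\times Z$.
\end{prop}

\begin{proof}
As $T\times Z$ has dimension $n-1$, the cycles $Z$ and $W_s$ are disjoint. So both symbols are generators, and it suffices to compare how they change when one section changes. Replace $s_1$ by $fs_1$. Then $W_s$ changes by the divisor of the chain $p_*(f|_{D_2\cdots D_n})$. By the projection formula, the value of this chain on $Z$ is the value of $f$ on the zero-cycle $D_2\cdots D_n\cdot(T\times Z)$. This is also the factor by which the Deligne symbol changes.
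\end{proof}

For the rest of this section $K$ is discretely valued, and the $L_i$ carry N\'eron metrics.

\begin{lem}\label{dominate}
There are semipositive line bundles $H_T$ on $T$ and $H_Y$ on $Y$ such that, with $H_m=mH_T+m^{-1}H_Y$, the metrized $\qq$-line bundles $L_i^\pm=H_m\pm L_i$ are semipositive for all $i$ and all integers $m\geq1$.
\end{lem}

\begin{proof}
By taking sums we reduce to a single $L$. Choose symmetric ample bundles $\Theta'$ on $A^\vee$ and $\Theta$ on $A$ such that $\Theta'+\Theta\pm\pp$ are ample. These two bundles are symmetric, so their canonical metrics are semipositive. Pull back along $[m]\times\mathrm{id}$ and divide by $m$. We find that $m\Theta'+m^{-1}\Theta\pm\pp$ are semipositive. Write $N=N'-N''$ with $N',N''$ semipositive, and take $H_T=\alpha^*\Theta'+N'+N''$ and $H_Y=\beta^*\Theta$.
\end{proof}

We have $L_i=\frac12(L_i^+-L_i^-)$ and $H_m=\frac12(L_i^++L_i^-)$. Let $F\to Y$ be a morphism from a projective variety, and let $M_1,\ldots,M_r$ be line bundles on $T\times F$, where $n+r=a+\dim F$. Since $H_T^{a+1}=0$, the geometric degrees satisfy
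\begin{equation}\label{decay}
2^{-n}\sum_{\pm}L_1^\pm\cdots L_n^\pm\cdot M_1\cdots M_r=H_m^n\cdot M_1\cdots M_r=O(m^{2a-n}) \, ,
\end{equation}
the sum being over all choices of signs. The right hand side tends to zero as $m\to\infty$.

\begin{lem}\label{measure}
For any integrable metrics on the $M_j$, the signed measure
\[ c_1(L_1)\cdots c_1(L_n)\,c_1(M_1)\cdots c_1(M_r) \]
on $(T\times F)^{\mathrm{an}}$ is zero.
\end{lem}

\begin{proof}
We may take the $M_j$ semipositive. Substituting $L_i=\frac12(L_i^+-L_i^-)$ writes the measure as a signed sum of positive measures. Its total variation is therefore at most (\ref{decay}), for every $m$.
\end{proof}

Let $\yy$ be a regular projective model of $Y$. An \emph{$m$-model} consists of an integral projective model $\vv$ of $T\times Y$, a morphism $p\colon\vv\to\yy$ extending the projection, and relatively nef $\qq$-line bundles $\LL_i^\pm$ on $\vv$ extending the $L_i^\pm$. For an $m$-model put $\LL_i=\frac12(\LL_i^+-\LL_i^-)$, which extends $L_i$, and
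\[ \gamma=p_*\bigl(c_1(\LL_1)\cdots c_1(\LL_n)\cap[\vv]\bigr)\in\CH^{n-a}(\yy)_\qq \, . \]

\begin{lem}\label{vertical}
(a) For each vertical cycle $V$ of dimension $n-a$ on $\yy$ there is a constant $C$ such that $|\gamma\cdot V|\leq Cm^{2a-n}$ for all $m$ and all $m$-models.

(b) The linear forms on such cycles $V$ defined by the elements of $\CH^{n-a}(\yy)_\qq$ form a finite-dimensional space.
\end{lem}

\begin{proof}
Assume first that the irreducible components of the special fiber are smooth. Then (b) holds because the numerical groups of these components are finite-dimensional.

For (a) we may assume that $V$ lies in one component $G$. Fix a relatively ample bundle $\mathcal H$ on $\yy$, with generic fiber $H$. The restriction of $\gamma$ to $G$ is $2^{-n}$ times a signed sum of the classes
\[ p_*\bigl(c_1(\LL_1^\pm)\cdots c_1(\LL_n^\pm)\cap[p^*G]\bigr) \, . \]
The Cartier divisor $p^*G$ is effective, and is bounded by the special fiber of $\vv$. By nefness, each of these classes is therefore pseudoeffective, of $\mathcal H$-degree at most the generic degree $L_1^\pm\cdots L_n^\pm\cdot H^{a+d-n}$. On the pseudoeffective cone, the degree is the restriction of a norm \cite{fl}, Corollary~3.16. So intersection with $V$ on $G$ is bounded there by a constant times the degree. Now (a) follows from (\ref{decay}).

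In general, \cite{alt}, Theorem~6.5 gives a projective alteration $q\colon\yy'\to\yy$ with $\yy'$ strictly semistable over a finite extension of $R$. Pull the $m$-model back to the closure of the generic fiber in $\vv\times_\yy\yy'$, and let $\gamma'$ be the resulting class on $\yy'$. Then $q_*\gamma'=\deg(q)\,\gamma$, so $\deg(q)\,\gamma\cdot V=\gamma'\cdot q^*V$. The argument above, applied on $\yy'$, proves (a). Since $q_*$ is surjective on vertical $\qq$-cycles, the space in (b) embeds in the corresponding space for $\yy'$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{proofB}

We must compute the norm of the isomorphism in Proposition~\ref{algebraic}. For a cycle $Z'$ of dimension $n-a-1$ disjoint from $p(\bigcap_i|D_i|)$, put
\[ h(Z')=h_{T\times Z'}(s_1,\ldots,s_n) \, . \]
As the two pairings are lines, it suffices to prove
\begin{equation}\label{goal}
\pair{Z,W_s}_K=h(Z)
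\end{equation}
for one general $s$. We write $W=W_s$.

\begin{proof}[Proof of (a)]
Every term of the form $c_1(L_i)$ contains a differential from $T$. Hence $c_1(L_1)\cdots c_1(L_n)=0$ as a form. We use the calculus of star products from \cite{gsait}, Sections~1 and~2. The star product of the functions $-\log\|s_i\|$ is represented by a Green form $\eta$ for $D_1\cdots D_n$, of logarithmic type and smooth outside $\bigcap_i|D_i|$. Its associated smooth form is zero. So $p_*\eta$ is smooth near $Z$, and $dd^cp_*\eta+\delta_W=0$. Therefore
\[ \pair{Z,W}_\CC=\int_Zp_*\eta=\int_{T\times Z}\eta \, . \]
Star products commute with pullback to a desingularization of a component of $T\times Z$. There the divisors have empty intersection, and the integral of the star product is the local height defined by (\ref{induction}). This gives (\ref{goal}).
\end{proof}

\begin{proof}[Proof of (b)]
Fix a regular projective model $\yy$. On an $m$-model, the section $s_i$ defines a $\qq$-Cartier divisor $\dd_i$ of $\LL_i$. Let $\ww_m$ be the pushforward to $\yy$ of a cycle that represents $\dd_1\cdots\dd_n$ and is supported on $\bigcap_i|\dd_i|$. It is an extension of $W$, with class $\gamma$.

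\emph{Step 1: existence of an admissible extension.} Choose an $m$-model for each $m$. In the finite-dimensional space of Lemma~\ref{vertical}(b), all the $\ww_m$ lie in one coset of the subspace spanned by the vertical cycles. They tend to zero by Lemma~\ref{vertical}(a). So the coset contains zero, which means that $W$ has an admissible extension.

\emph{Step 2: decomposition of $\widetilde Z$.} Let $\widetilde Z$ be an admissible extension of $Z$. We claim that it is a $\qq$-linear combination of cycles $\ZZ$ of the following three kinds.
\begin{itemize}
\item[(i)] Vertical cycles.
\item[(ii)] Cycles $\dv_\uu f$, where $\uu$ is the closure of a subvariety $U$ of $Y$.
\item[(iii)] Cycles $q_*(\ee_1\cdots\ee_r)$. Here $q\colon\ff\to\yy$ is a fiber product of projective bundles, and the $\ee_j$ are Cartier divisors whose generic fibers $E_j$ meet properly on $F=\ff_K$. The product is represented by a cycle supported on $\bigcap_j|\ee_j|$.
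\end{itemize}
Indeed, the structure sheaf of the closure of a component of $Z$ has a finite resolution by vector bundles on $\yy$. Taking Chern characters, the class of $Z$ in $\CH(Y)_\qq$ is a polynomial in the Segre classes of these bundles. A product of Segre classes is the pushforward of a product of divisor classes on a fiber product of projective bundles. Thus $Z$ is rationally equivalent to the generic fiber of a combination of cycles of kind (iii). The rational equivalence gives the terms of kind (ii), and what remains is vertical.

\emph{Step 3: choice of $s$ and of the models.} We now choose $s$, general for the products of $T$ with the following finitely many varieties:
\begin{itemize}
\item the components of $Z$;
\item each $U$ in (ii), and the components of the locus where $f$ is not a unit;
\item each $F$ in (iii), and the components of all partial intersections of the $|E_j|$.
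\end{itemize}
Give $\oo(E_j)$ the model metric of $\ee_j$, and let $t_j$ be its canonical section. For each term of kind (iii) we have the local height
\begin{equation}\label{mixed}
h_{T\times F}(s_1,\ldots,s_n,t_1,\ldots,t_r) \, .
\end{equation}
For fixed $m$, the metrics of the $L_i^\pm$ are uniform limits of metrics coming from $m$-models. So we can choose the $m$-model such that each of the finitely many numbers (\ref{mixed}) changes by less than $1/m$ when the N\'eron metrics are replaced by those of the $\LL_i$.

\emph{Step 4: passage to the limit.} We show that every term $\ZZ$ of the decomposition satisfies
\begin{equation}\label{limit}
\lim_{m\to\infty}\nu\cdot(\ww_m\cdot\ZZ)=h(\ZZ_K) \, .
\end{equation}
For kind (i) both sides vanish, by Lemma~\ref{vertical}(a).

For kind (ii), the left hand side is $-\log|f(W)|$ by (\ref{reciprocity}). View $f$ as a section of the trivial metrized bundle, and compute $h_{T\times U}(s_1,\ldots,s_n,f)$ in two ways. If we apply (\ref{induction}) to $f$, the integral vanishes by Lemma~\ref{measure}, and we get $h(\dv f)$. If we apply it successively to the $s_i$, each integral contains the Chern form of the trivial bundle and vanishes. We then get $-\log|f|$ evaluated on $D_1\cdots D_n\cdot(T\times U)$, which is $-\log|f(W)|$.

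For kind (iii) we use that $q$ is smooth. By the projection formula and flat base change, $\ww_m\cdot\ZZ$ is the intersection number $\dd_1\cdots\dd_n\cdot\ee_1\cdots\ee_r$ on the model $\vv\times_\yy\ff$ of $T\times F$. By Step~3, the left hand side of (\ref{limit}) is therefore (\ref{mixed}). Apply (\ref{induction}) successively to $t_r,\ldots,t_1$. Every measure that occurs contains all $n$ factors $c_1(L_i)$, so it is zero by Lemma~\ref{measure}. Hence (\ref{mixed}) equals
\[ h_{T\times(E_1\cdots E_r)}(s_1,\ldots,s_n)=h\bigl(q_*(E_1\cdots E_r)\bigr) \, . \]
This proves (\ref{limit}).

Adding up the terms gives $\lim_m\nu\cdot(\ww_m\cdot\widetilde Z)=h(Z)$. But $\widetilde Z$ is admissible and $\ww_m$ extends $W$, so every member of this sequence equals $\pair{Z,W}_K$. This is (\ref{goal}).
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{proofA}

We first recall the admissible metrics for a curve $X$ over a valued field; see \cite{zhadm}, \cite{djnt}, Section~4 and \cite{yu}, Appendix. Write $\Delta$ for the diagonal of $X^2$ and for its line bundle. There are a probability measure $\mu$ on $X^{\mathrm{an}}$ and a symmetric integrable metric on $\Delta$, with Green function $G=-\log\|1\|$, having the following properties.
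\begin{itemize}
\item The restriction of $\Delta$ to each fiber $\{x\}\times X$ has Chern form $\mu$, and $\int G(x,\cdot)\,d\mu=0$.
\item The metric on $\omega$ for which $\Delta|_\Delta\cong-\omega$ is an isometry has Chern form $(2g-2)\mu$.
\end{itemize}
We metrize $\oo(e)$ by $G(e,\cdot)$. By the first property and (\ref{induction}), the isomorphism $\pair{M,\oo(x)}\cong M|_x$ is an isometry whenever $c_1(M)$ is a multiple of $\mu$.

Zhang's invariant satisfies
\begin{equation}\label{phi}
\varphi(X)=-\int_{(X^2)^{\mathrm{an}}}G\;c_1(\Delta)^2 \, .
\end{equation}
This is proved in \cite{zh}, Section~2.5 over $\CC$, and in \cite{zh}, Section~3.5 over discretely valued fields. See \cite{yu}, Section~3.3 for this formulation.

Now let $\xx\to S$ and $e$ be as in Theorem~\ref{thmA}. All products are taken over $S$. We abbreviate $\oo(e)$ to $e$, and put
\[ b=\pair{e,\omega} \, ,\qquad c=\pair{e,e} \, ,\qquad e_i=p_i^*e \, ,\qquad Q=\Delta-e_2 \, , \]
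the last two on $\xx^2$. By (D1) we have isomorphisms
\begin{equation}\label{fibers}
\pair{\Delta,\Delta}_{p_1}\cong-\omega \, ,\qquad\pair{\Delta,e_2}_{p_1}\cong e \, ,\qquad\pair{e_2,e_2}_{p_1}\cong c \, ,
\end{equation}
and likewise with the two factors exchanged. Over a valued field they are isometries, as one checks on the fibers. In particular, the norm of $Q$ along $\xx\times e\to\xx$ is
\[ B=\pair{Q,e_2}_{p_1}\cong e-c \, . \]

For a curve over a field, $Q-p_1^*B$ is the pullback of the inverse Poincar\'e bundle of the jacobian under $(x,y)\mapsto(x-e,y-e)$. Over a valued field its metric is the canonical one, up to a constant. This expresses the fact that the admissible pairing extends N\'eron's pairing \cite{zhadm}, \cite{djnt}, Section~4. Thus $Q$ is of Picard type, with a N\'eron metric.

Number the factors of $\xx\times\xx^3$ by $0,1,2,3$, and put $Q_i=p_{0i}^*Q$. Expanding the product gives $p_*(c_1(Q_1)c_1(Q_2)c_1(Q_3))=\Delta_e$. Define
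\[ \Lambda=\pair{Q_1,Q_2,Q_3}_{\xx\times\Delta_e} \, . \]
This makes sense since $e$ is a difference of divisors that are finite and flat over $S$.

\begin{prop}\label{first}
There is a canonical isomorphism $\pair{\Delta_e,\Delta_e}\isom\Lambda$, compatible with base change. It is an isometry at each point with values in a valued field.
\end{prop}

\begin{proof}
On each fiber we are in the situation of Theorem~\ref{thmB}, with $T=X$, $Y=X^3$, $n=3$ and $Z=\Delta_e$. Given a point of $S$, choose general sections $s_1,s_2,s_3$ on its fiber, as quotients of sections of sufficiently ample bundles. They lift to a neighborhood of the point, and remain general on the nearby fibers. On this neighborhood $\pair{\Delta_e,W_s}$ and $\pair{s_1,s_2,s_3}$ are generators, and we let them correspond.

By Proposition~\ref{algebraic} these local isomorphisms agree at the generic point of $S$. Hence they glue. On each fiber the result is the isomorphism of Proposition~\ref{algebraic}, so it commutes with base change. It is an isometry by Theorem~\ref{thmB}. In the discrete case the hypothesis on $Z$ holds, because $Z$ represents $w$.
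\end{proof}

\begin{prop}\label{second}
There is a canonical isomorphism
\[ \Lambda\isom\pair{\Delta,\Delta,\Delta}+6b+(6-6g)c \, , \]
compatible with base change. Over a valued field it is an isometry.
\end{prop}

\begin{proof}
Each $\xx\times\Delta_I$ is a signed sum of schemes finite and flat over $\xx^2$. The $Q_i$ with $i\in I$ are pulled back from $Q$. The others are replaced by their norm $p_1^*B$ when we apply (D2). This gives
\[ \Lambda\cong\pair{Q,Q,Q}-3\pair{Q,Q,p_1^*B}+3\pair{Q,p_1^*B,p_1^*B} \, . \]
We compute the three terms by (D2), (D3) and (\ref{fibers}). Using the second projection we find
\[ \pair{\Delta,\Delta,e_2}\cong-b \, ,\qquad\pair{\Delta,e_2,e_2}\cong c \, ,\qquad\pair{e_2,e_2,e_2}\cong0 \, . \]
Hence $\pair{Q,Q,Q}\cong\pair{\Delta,\Delta,\Delta}+3b+3c$. Using the first projection we find
\[ \pair{Q,Q,p_1^*B}\cong\pair{-\omega-2e+c,\;e-c}\cong-b+(2g-1)c \, . \]
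The last term is trivial, because $Q$ has degree zero on the fibers of $p_1$. The sum is as stated, and all the isomorphisms used are isometries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (D1) and adjunction we have an isomorphism
\[ \pair{\Delta,\Delta,\Delta}\isom\pair{-\omega,-\omega}\cong\pair{\omega,\omega} \, . \]
Over a valued field, let $\sigma$ be a non-zero element on the left, with image $\sigma'$. By (\ref{induction}) and (\ref{phi}),
\[ -\log\|\sigma\|=-\log\|\sigma'\|+\int G\,c_1(\Delta)^2=-\log\|\sigma'\|-\varphi(X) \, . \]
So this isomorphism has norm $\exp(-\varphi(X))$. We define $\Phi$ as its composite with the isometries of Propositions~\ref{first} and~\ref{second}.
\end{proof}

\section{Roots and semistable degenerations}\label{semistable}

\begin{proof}[Proof of Corollary \ref{roots}]
We use the isomorphisms of Mumford and Deligne \cite{de}:
\[ \pair{\omega,\omega}\cong12\lambda \, ,\qquad 2\det R\pi_*\oo(e)\cong c-b+2\lambda \, . \]
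By the first, Theorem~\ref{thmA} gives $\pair{\Delta_e,\Delta_e}\cong6(2\lambda+b+(1-g)c)$. By the second,
\[ 2\lambda+b+(1-g)c\cong4\lambda-2\det R\pi_*\oo(e)+(2-g)c \, , \]
which gives the twelfth root for even $g$.

If $e$ is a section, then $b=-c=\psi$, the cotangent line along $e$. So the class of $\pair{\Delta_e,\Delta_e}$ on $\mathcal M_{g,1}$ is $12\lambda+6g\psi$. For $g\geq3$ the Picard group of this stack over $\CC$ is free on $\lambda$ and $\psi$ \cite{ac}. Hence the order of any root divides $\gcd(12,6g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\mu$ now denote the admissible measure on $\Gamma$, and let $g_\mu$ be its Green function. Put
\[ u(y)=g_\mu(y,y) \, ,\qquad I=\int u\,d\mu \, ,\qquad J=\int u\,\delta_{K_\Gamma} \, . \]
By \cite{zh}, Sections~1.2 and~1.3, the invariants of the graph are
\[ \epsilon=(2g-2)I+J \, ,\qquad\varphi(X)/\nu=-\tfrac14\delta+\tfrac14\bigl((10g+2)I-J\bigr) \, . \]
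By \cite{zhadm}, the function $-\nu^{-1}\log\|\cdot\|$ of the admissible norm is $\ord-\epsilon$ on $\pair{\omega,\omega}$, and $\ord-u(x)$ on $e^*\omega$. So Theorem~\ref{thmA} gives the asserted formula, with
\begin{equation}\label{rho}
\epsilon+\varphi(X)/\nu+6g\,u(x)
\end{equation}
in place of $\rho$.

To evaluate this we use the following identities from \cite{zhadm} and \cite{cr}, in which $\mu_{\mathrm{can}}$ is the canonical measure of $\Gamma$:
\begin{gather*}
r(x,y)=u(x)+u(y)-2g_\mu(x,y) \, ,\qquad u(x)+g_\mu(K_\Gamma,x)=I \, ,\\
2g\,\mu=\delta_{K_\Gamma}+2\mu_{\mathrm{can}} \, ,\qquad\int r(x,y)\,d\mu_{\mathrm{can}}(y)=2\tau \, .
\end{gather*}
The first line gives $r(x,K_\Gamma)=2g\,u(x)+J-2I$. Integrating $r(x,\cdot)$ against $2g\,\mu$ gives $2g(u(x)+I)=r(x,K_\Gamma)+4\tau$, and hence $4\tau=(2g+2)I-J$. So (\ref{rho}) equals
\[ 3\,r(x,K_\Gamma)-\tfrac14\delta+\tfrac94\bigl((2g+2)I-J\bigr)=\rho \, . \]

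Finally suppose that $N\Delta_e=\dv f$ for a chain $f$ defined over $K$. Take $Z=\Delta_e$ and $W=W_s$, with $s$ general enough that $f(W)\in K^*$ is defined. Applying (\ref{reciprocity}) to an admissible extension of $W$ gives
\[ N\pair{Z,W}_K=-\log|f(W)|\in\nu\zz \, . \]
As $\ord$ takes integer values, $N\rho$ is an integer.
\end{proof}

We end with the two simplest graphs. Suppose that the special fiber has one separating node, and that the component not meeting $e$ has genus $i$. Then $r(x,K_\Gamma)=2i-1$ and $\tau=\frac14$, so $\rho=6i-1$. On a semistable model one has $\pair{\omega,\omega}=12\lambda-\delta$. So the correction to $12\lambda+6g\psi$ is $-6i$, in every residue characteristic. This is the coefficient found over $\CC$ in \cite{dj}, Theorem~1.4.

Suppose next that the special fiber is irreducible with one node. Then $r(x,K_\Gamma)=0$ and $\tau=\frac1{12}$, so $\rho=\frac12$ and the correction is $-\frac32$. By Theorem~\ref{thmC}, no odd multiple of $\Delta_e$ vanishes in $\CH^2(X^3)$. This includes the case where $X$ is hyperelliptic and $e$ is a Weierstrass point. There $\Delta_e$ is torsion by \cite{gs}, so its global height cannot detect it.

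\end{document}
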